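# Mean free path, transmission eigenvalues and depth of a reflector hidden in a multichannel random waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove within random matrix theory that $N+1$ transmission averages give the mean free path of an $N$-channel random waveguide and all $N$ transmission eigenvalues of an embedded reflector. One more average, the dwell time for incidence from one side, fixes the depth of the reflector. The results hold for every channel number and sample length, with or without time-reversal symmetry. For one channel, the dependence of the dwell time on depth is found in closed form. We also show that the mean free path and the eigenvalues can be estimated from a number of configurations that is polynomial in the sample length, whereas the known single-channel formula uses an average with exponentially large relative variance.

## I. INTRODUCTION

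A wave that has crossed a random medium carries the imprint of both the disorder and any fixed object buried in it. Imaging requires separating the two, usually without a reference sample from which the object is absent. A basic setting for this task is a waveguide of length $L$ and mean free path $\ell$, with $N$ propagating channels and a thin reflector at depth $x_0$. The disorder enters through $s=L/\ell$. The reflector is described by its transmission eigenvalues $\Gamma_1,\dots,\Gamma_N$, which distinguish, for example, a uniform barrier from a plate with a small opening.

Much is known about the forward problem. Transmission eigenvalues obey the Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [1,2], in which an obstacle acts as an initial condition [2,3]. The effect of barriers on the eigenvalue density has been calculated for diffusive samples [4,5], and products of isotropic transfer matrices have recently been analyzed for broken time-reversal symmetry [6]. Huang *et al.* [7] showed that the statistics at a point do not change when a reflector is displaced, unless it crosses that point.

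Work on the inverse problem has concentrated on one dimension. There a reflector can be detected by time reversal of pulses [8]. Huang, Ma, Genack and Gopar [9] obtained its strength from the transmission $T$,

$$
\Gamma=1-\Big[1-\big(2\langle 1/T\rangle-1\big)e^{2\langle\ln T\rangle}\Big]^{1/2},\tag{1}
$$

and then $s=\ln\Gamma-\langle\ln T\rangle$. Their simulations at $s=1.39$ showed that the mean dwell time grows almost linearly with $x_0$, and so reveals the position. They left open whether medium and reflector can be separated beyond one dimension.

In this article, we solve this problem for quasi-1D samples with any $N$. We give an explicit procedure for $s$ and all the $\Gamma_n$, of which Eq. (1) is the case $N=1$. We then prove that the mean dwell time increases strictly with $x_0$. Two further results improve on Ref. [9] even for $N=1$. The first is an exact formula for the dwell time, which shows that the linear law fails in long samples. The second is that the exponentially fluctuating quantity $1/T$ can be avoided.

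## II. MODEL

The transfer matrix $M$ of a lossless segment acts on $N$ right-moving and $N$ left-moving amplitudes. It satisfies $M^\dagger\Sigma M=\Sigma$, with $\Sigma=\mathrm{diag}(1,-1)$, and has the polar form [2]

$$
M=U D(\eta)U',\qquad 
D(\eta)=\begin{pmatrix}\cosh\eta&\sinh\eta\\ \sinh\eta&\cosh\eta\end{pmatrix}.\tag{2}
$$

Here $\eta=\mathrm{diag}(\eta_1,\dots,\eta_N)$, and $U,U'$ belong to the group $K$ of block-diagonal unitary matrices. With time-reversal symmetry ($\beta=1$) the two blocks are complex conjugates. Without it ($\beta=2$) they are unrelated. The eigenvalues of $t^\dagger t$, where $t$ is the transmission matrix, are $T_n=1/\cosh^2\eta_n$. We write $w_n=1/T_n$.

The sample has $M=M_{\rm r}M_\Gamma M_{\rm l}$. The reflector $M_\Gamma$ is any fixed transfer matrix of the same symmetry class, with eigenvalues $0<\Gamma_n\le1$, placed at $0<x_0<L$.

For the disorder we use the standard DMPK model. Disjoint segments are independent. Each is isotropic, meaning that $U$ and $U'$ are uniform on $K$ and independent of each other and of $\eta$. When disorder is added to a given system, averages of symmetric functions of the $w_n$ evolve as $d\langle f\rangle/ds=\langle\mathcal Lf\rangle$, where

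$$
\mathcal L=\frac2\gamma\sum_n\big[w_n(w_n-1)\partial_n^2+(2w_n-1)\partial_n\big]
+\frac{2\beta}{\gamma}\sum_{n<m}\frac{w_n(w_n-1)\partial_n-w_m(w_m-1)\partial_m}{w_n-w_m},\tag{3}
$$

$\partial_n=\partial/\partial w_n$ and $\gamma=\beta N+2-\beta$. All exponential moments of $\eta$ are finite [10], so the evolution equation applies to the unbounded functions used below. For $N=1$ this is the model of Ref. [9].

We need the invariance principle [2,7], which has a short proof. By Eq. (2), an isotropic matrix has the same distribution as its adjoint. If $M_1$ and $M_2$ are independent and isotropic, their product is isotropic, and so

$$
M_1M_2\overset{d}{=}M_2^\dagger M_1^\dagger\overset{d}{=}M_2M_1 .
$$

Because its neighbors are isotropic, $M_\Gamma$ may be replaced by $UM_\Gamma U'$ with independent uniform $U,U'$. It can then be moved past any disordered segment. This has two consequences:

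- The statistics of the $T_n$ follow from Eq. (3) with initial condition $w_n=1/\Gamma_n$, whatever the value of $x_0$.
- The statistics of the field at a point $x$ depend on $x_0$ only through the sign of $x-x_0$.

## III. RESULTS

### A. Strength of the reflector

Let $e_k$ be the $k$th elementary symmetric polynomial of $w_1,\dots,w_N$, with $e_0=1$. Our data are the $N+1$ averages

$$
\Lambda=\langle\ln\det t^\dagger t\rangle,\qquad E_k=\langle e_k\rangle\quad(k=1,\dots,N).\tag{4}
$$

When $\mathcal L$ acts on $\sum_n\ln w_n$, every summand in Eq. (3) equals 1. Hence $\mathcal L\sum_n\ln w_n=(2/\gamma)[N+\beta N(N-1)/2]=N$, and

$$
\Lambda=\sum_n\ln\Gamma_n-Ns.\tag{5}
$$

The averages of the $e_k$ obey a closed system of equations. This property is known for diffusions of the present type [10], and we derive the coefficients that we need. Since $\partial_n^2e_k=0$, the first sum in Eq. (3) gives $2ke_k-(N-k+1)e_{k-1}$. For the pair $(n,m)$, write

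$$
e_k=a_k+(w_n+w_m)a_{k-1}+w_nw_ma_{k-2},
$$

where the $a_j$ are elementary symmetric polynomials of the other variables. The pair then contributes $(w_n+w_m-1)a_{k-1}+w_nw_ma_{k-2}$. Counting how often each monomial occurs, the sum over pairs is

$$
\Big[k(N-k)+\tbinom k2\Big]e_k-\tbinom{N-k+1}{2}e_{k-1}.
$$

Therefore $\mathcal Le_k=\mu_ke_k-b_ke_{k-1}$, with

$$
\mu_k=\frac{k\,[4+\beta(2N-k-1)]}{\gamma},\qquad
b_k=\frac{(N-k+1)[2+\beta(N-k)]}{\gamma}.\tag{6}
$$

A finite linear system can be run backward. Define $q_k(\sigma)$ by $q_0=1$ and

$$
q_k'=-\mu_kq_k+b_kq_{k-1},\qquad q_k(0)=E_k .
$$

Since $0=\mu_0<\mu_1<\dots<\mu_N$, the solution is

$$
q_k(\sigma)=\sum_{j=0}^kE_j\,b_{j+1}\cdots b_k\sum_{i=j}^k\frac{e^{-\mu_i\sigma}}{\prod_{j\le l\le k,\ l\ne i}(\mu_l-\mu_i)},\tag{7}
$$

where $E_0=1$ and empty products equal 1. These functions involve only the data. By uniqueness of the solution,

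$$
q_k(\sigma)=\langle e_k\rangle_{s-\sigma}\qquad(0\le\sigma\le s),\tag{8}
$$

where $\langle\cdot\rangle_{s-\sigma}$ refers to the same reflector in a medium of thickness $s-\sigma$ mean free paths. The flow thus removes the disorder, and it leaves the bare reflector at $\sigma=s$.

It remains to recognize this stopping point from the data. Consider $F(\sigma)=e^{\Lambda+N\sigma}q_N(\sigma)$. Equations (5) and (8) give $F(s)=1$. Using $\mu_N=N+2N/\gamma$, $b_N=2/\gamma$ and $Ne_N-e_{N-1}=e_N\sum_n(1-T_n)$, we find

$$
F'(\sigma)=-\frac2\gamma\,e^{\Lambda+N\sigma}\Big\langle e_N\sum_n(1-T_n)\Big\rangle_{s-\sigma}.\tag{9}
$$

For $\sigma<s$ this is strictly negative, because Eq. (5) excludes that all $T_n=1$ with probability one. Hence $F>1$ on $[0,s)$, and we obtain our first result.

**Result 1.** *For every $N$ and every reflector, $s=L/\ell$ is the smallest nonnegative solution of*

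$$
q_N(\sigma)=e^{-\Lambda-N\sigma},\tag{10}
$$

*and the numbers $1/\Gamma_n$ are the roots, counted with multiplicity, of*

$$
\sum_{k=0}^N(-1)^kq_k(s)\,z^{N-k}=0.\tag{11}
$$

The solution of Eq. (10) is a simple root whenever a reflector is present, since $F'(s)=-(2/\gamma)\sum_n(1-\Gamma_n)$. The number of averages is minimal: a continuous map from an open set of $\mathbb R^{N+1}$ into $\mathbb R^N$ cannot be injective.

For $N=1$, $q_1=\frac12+(E_1-\frac12)e^{-2\sigma}$. Setting $\Gamma=e^{\Lambda+\sigma}$ turns Eq. (10) into

$$
\Gamma^2-2\Gamma+(2E_1-1)e^{2\Lambda}=0,
$$

whose smaller root is Eq. (1). For $N=2$ and $\beta=1$, the functions to be used are

$$
q_1=1+(E_1-1)e^{-2\sigma},\qquad
q_2=\tfrac15+\tfrac12(E_1-1)e^{-2\sigma}+\big(E_2-\tfrac12E_1+\tfrac3{10}\big)e^{-10\sigma/3}.
$$

### B. Position of the reflector

The distribution of $M$ at one frequency is independent of $x_0$, so the depth must come from a dynamical quantity. Let $\psi(x)$ be the $2N\times N$ matrix of amplitudes excited by unit flux in each of the channels on the left. Define $I(x)=\|\psi(x)\|^2/N$, with $\|\psi\|^2=\mathrm{Tr}\,\psi^\dagger\psi$.

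We take the scatterers and the reflector to be thin and nondispersive, so that frequency enters only through propagation at the group velocity $v$. Then $\partial_x(\psi^\dagger\Sigma\,\partial_\omega\psi)=(i/v)\psi^\dagger\psi$. Integration gives the familiar relation between dwell time and stored energy [9,11],

$$
\tau\equiv\frac1N\,\mathrm{Im\,Tr}\big(t^\dagger\partial_\omega t+r^\dagger\partial_\omega r\big)=\frac1v\int_0^LI(x)\,dx,\tag{12}
$$

where $r$ is the reflection matrix. Thus $\tau$ can be measured outside the sample.

By the invariance principle, $\langle I(x)\rangle$ equals one function $I_+(x)$ for $x<x_0$ and another function $I_-(x)$ for $x>x_0$. Neither depends on $x_0$. Let $I_0(x)$ be the mean intensity without a reflector.

These profiles are related by a sum rule, stated for $N=1$ in Ref. [7]. To prove it for all $N$, cut the sample at $x$. Let $r_1,r_2$ be the reflection matrices of the left and right parts as seen from the cut, and let $t_1,t_2$ be their transmission matrices toward the cut. Put $A=r_1r_2$ and $G=(1-A)^{-1}$. The right-moving amplitudes excited from all $2N$ channels form the matrix $a=G\,(t_1,\ r_1t_2)$. Unitarity, $t_jt_j^\dagger=1-r_jr_j^\dagger$, gives

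$$
aa^\dagger=G(1-AA^\dagger)G^\dagger=G+G^\dagger-1 .
$$

By isotropy, $A$ and $e^{i\theta}A$ have the same distribution. Since $A$ is a strict contraction, the average of $G$ over $\theta$ is 1, and $\langle\|a\|^2\rangle=N$. The same holds for the left-moving amplitudes. The mean intensities for incidence from the left and from the right therefore add up to 2.

Reversing a segment preserves its isotropy and its $T_n$. Incidence from the right can thus be exchanged for incidence from the left on the mirror-image sample, and

$$
I_-(x)+I_+(L-x)=2,\qquad I_0(x)+I_0(L-x)=2 .
$$

We insert these relations in $v\langle\tau\rangle=\int_0^{x_0}I_+\,dx+\int_{x_0}^LI_-\,dx$ and obtain

$$
v\langle\tau\rangle=L+\int_{L-x_0}^{x_0}\Delta(x)\,dx,\qquad \Delta=I_+-I_0 .\tag{13}
$$

The key step is to show that $\Delta>0$. In a single configuration the reflector can lower the intensity in front of it, so this has to come from averaging.

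To calculate $I_+$, we move the reflector to the output. Its reflection matrix is then $\rho=u\sqrt{1-\Gamma}\,u'$, where $\Gamma=\mathrm{diag}(\Gamma_n)$ and $u$ is a uniform unitary matrix. For $\beta=1$, $u'=u^T$. For $\beta=2$, $u'$ is uniform and independent of $u$.

For the sample *without* a reflector, let $\psi_0$ and $\psi_0'$ be the fields for incidence from the left and right. Let $t_0$ be its transmission matrix and $r_0'$ its reflection matrix from the right. Summing over the number of returns from the reflector gives

$$
\psi(x)=\psi_0(x)+\sum_{j\ge1}\psi_0'(x)\,(\rho r_0')^{j-1}\rho\,t_0 .
$$

Under $\rho\to e^{i\theta}\rho$, which preserves the distribution, the $j$th term acquires the factor $e^{ij\theta}$. All cross terms in $\|\psi\|^2$ average to zero, leaving

$$
\Delta(x)=\frac1N\sum_{j\ge1}\Big\langle\big\|\psi_0'(x)(\rho r_0')^{j-1}\rho\,t_0\big\|^2\Big\rangle .\tag{14}
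$$

Every term is nonnegative. The first is $\langle\mathrm{Tr}\,X\rho Y\rho^\dagger\rangle/N$, with $X=\psi_0'^\dagger\psi_0'$ and $Y=t_0t_0^\dagger$. Writing $\mathcal R=\sum_n(1-\Gamma_n)$, unitary invariance gives

$$
\langle\rho_{ab}\rho_{cd}^*\rangle=
\begin{cases}
\mathcal R\,(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})/[N(N+1)],&\beta=1,\\
\mathcal R\,\delta_{ac}\delta_{bd}/N^2,&\beta=2.
\end{cases}
$$

Since $\mathrm{Tr}\,XY^T\ge0$, in both cases the average of $\mathrm{Tr}\,X\rho Y\rho^\dagger$ over $\rho$ is at least $\mathcal R\,\mathrm{Tr}X\,\mathrm{Tr}Y/[N(N+1)]$. Here $\mathrm{Tr}\,Y=g_0$ is the transmittance without the reflector. Also $\mathrm{Tr}X\ge g_0$, because the sum of the two counterpropagating fluxes is at least their difference. Thus $\Delta(x)\ge\mathcal R\langle g_0^2\rangle/[N^2(N+1)]$, and Eq. (13) gives our second result.

**Result 2.** *For every $N$, every $s$ and all depths $x_0<x_0'$,*

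$$
v\big[\langle\tau\rangle_{x_0'}-\langle\tau\rangle_{x_0}\big]\ \ge\ \frac{2\langle g_0^2\rangle\sum_n(1-\Gamma_n)}{N^2(N+1)}\,(x_0'-x_0).\tag{15}
$$

*The function $\Delta$ in Eqs. (13) and (14) is fixed by $L$ and the parameters found in Result 1. The $N+2$ averages $\Lambda,E_1,\dots,E_N,\langle\tau\rangle$ therefore determine $\ell$, all the $\Gamma_n$ and, if any $\Gamma_n<1$, the depth $x_0$.*

For $N=1$ the dwell time can be evaluated exactly. We adapt the Legendre-function method used for the intensity in a sample without a reflector [12]. In terms of $C=2/T-1$, Eq. (3) is the Legendre operator $\partial_C(C^2-1)\partial_C$. Hence

$$
\langle P_\nu(C)\rangle=e^{\nu(\nu+1)s}P_\nu(c),\qquad c=2/\Gamma-1 .\tag{16}
$$

At a cut, $I=|t_1|^2(1+|r_2|^2)/|1-r_1r_2|^2$. Its average over the phase of $r_1r_2$ is $2C_2/(C_1+C_2)$, where $C_1$ and $C_2$ belong to the two independent parts. They are separated by Mehler's formula [13],

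$$
\frac1{C_1+C_2}=\pi\int_0^\infty d\kappa\,\frac{\kappa\sinh\pi\kappa}{\cosh^2\pi\kappa}\,P_{-1/2+i\kappa}(C_1)\,P_{-1/2+i\kappa}(C_2).
$$

Averaging under the integral is allowed because $|P_{-1/2+i\kappa}|\le1$ and $\langle C_2\rangle<\infty$.

With $z=\frac12+i\kappa$, the Legendre recurrence reads

$$
2i\kappa\,CP_{-1/2+i\kappa}(C)=zP_z(C)-z^*P_{z^*}(C).
$$

We apply Eq. (16) to the left part, which has thickness $x/\ell$ and no reflector, and to the right part, which has thickness $(L-x)/\ell$ and contains the reflector. The term with $z^*$ extends the integral to negative $\kappa$. Subtracting the same expression for $c=1$ gives

$$
\Delta(x)=\pi\int_{-\infty}^{\infty}d\kappa\,\frac{z\cos\pi z}{\sin^2\pi z}\,e^{sz^2+z(L-2x)/\ell}\,\big[P_z(c)-1\big].
$$

The double pole at $z=0$ is canceled by the double zero of $z[P_z(c)-1]$. Moreover, $P_z(c)$ is bounded in the strip $0\le\mathrm{Re}\,z\le\frac12$. We may therefore shift the contour to $z=i\kappa$. Integrating over $x$ as in Eq. (13) and combining $\pm\kappa$ yields

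$$
v\langle\tau\rangle=L+2\pi\ell\int_0^\infty d\kappa\,\frac{\cosh\pi\kappa}{\sinh^2\pi\kappa}\,e^{-s\kappa^2}\,
\sin\frac{\kappa(2x_0-L)}{\ell}\ \mathrm{Im}\,P_{i\kappa}\!\Big(\frac2\Gamma-1\Big).\tag{17}
$$

This is the exact form of the dependence simulated in Ref. [9].

In long samples this dependence is not linear. Fix $y=(x_0-L/2)/\sqrt{L\ell}$ and rescale $\kappa$ by $\sqrt s$. Since $|P_{i\kappa}(c)|\le1$ and $\mathrm{Im}\,P_{i\kappa}(c)=\kappa|\ln\Gamma|+O(\kappa^3)$, dominated convergence gives

$$
\lim_{s\to\infty}\frac{v\langle\tau\rangle-L}{\ell}
=\frac{2|\ln\Gamma|}{\pi}\int_0^\infty\frac{d\kappa}{\kappa}\,e^{-\kappa^2}\sin2\kappa y
=|\ln\Gamma|\,\mathrm{erf}(y).\tag{18}
$$

For localized waves, the mean dwell time is thus sensitive to the depth mainly within a distance of order $\sqrt{L\ell}$ from the center. An error-function shape was obtained for the intensity profile in Ref. [7], from an approximate position-dependent diffusion coefficient. Equation (18) is an exact limit.

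### C. Number of configurations

Inverse transmissions fluctuate strongly. For $N=1$, Eq. (16) with $\nu=1,2$ gives $\langle T^{-2}\rangle/\langle T^{-1}\rangle^2\ge e^{2s}/6$. A small relative rms error in the average $\langle1/T\rangle$ of Eq. (1) therefore requires at least of order $e^{2s}$ configurations. We now show that this cost can be avoided.

Consider first $N=1$, and let

$$
Z=-\ln T+\ln\big|1+\sqrt{1-T}\,e^{i\theta}\big|^2,
$$

with $\theta$ an independent uniform phase. By Laplace's integral, the average of $e^{\nu Z}$ over $\theta$ is $P_\nu(C)$. Equation (16) then says that $Z$ is distributed as the sum of two independent variables. One is Gaussian, with mean $s$ and variance $2s$. The other is the variable $Z$ of the bare reflector.

At fixed $T$, the Fourier series of the logarithm shows that $Z$ has mean $-\ln T$ and variance $2\,\mathrm{Li}_2(1-T)$, where $\mathrm{Li}_2$ is the dilogarithm. Hence

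$$
\mathrm{var}(\ln T)+2\langle\mathrm{Li}_2(1-T)\rangle=2s+2\,\mathrm{Li}_2(1-\Gamma).
$$

Eliminating $s$ with Eq. (5) gives

$$
\ln\Gamma+\mathrm{Li}_2(1-\Gamma)=\langle\ln T\rangle+\tfrac12\mathrm{var}(\ln T)+\langle\mathrm{Li}_2(1-T)\rangle .\tag{19}
$$

The left side has derivative $1/\Gamma+\ln\Gamma/(1-\Gamma)>0$ on $(0,1)$, so it determines $\Gamma$.

By Jensen's inequality, the fourth central moment of $\ln T$ is at most that of $Z$, which is $O[(1+s)^2]$. The dilogarithm is bounded on $[0,1]$. With $n_c$ independent configurations, the sample estimate of the right side of Eq. (19) thus has mean-square error $O[(1+s)^2/n_c]$. The factor $e^{2s}$ has been replaced by $s^2$.

For general $N$, the role of $Z/2$ is played by the vector $H(M)\in\mathbb R^N$ in the Iwasawa decomposition $M=U\,D(H)\,\mathsf n$, where $U\in K$ and $\mathsf n$ is unipotent. This vector consists of the logarithmic stretching factors used to compute Lyapunov exponents, and its additivity for isotropic products is classical [14]. We use four published facts.

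1. The operator $2\gamma\mathcal L$ is the radial Laplacian on the symmetric space of transfer matrices [15]. Harish-Chandra's function $\phi_z(\eta)=\int_KdU\,e^{z\cdot H(D(\eta)U)}$ satisfies $\mathcal L\phi_z=\chi(z)\phi_z$ [16]. Here $\chi(z)=m\cdot z+z\cdot z/(2\gamma)$ and $m_n=[1+\beta(N-n)]/\gamma$.
2. The range of $U\mapsto H(D(\eta)U)$ is the convex hull of the signed permutations of $\eta$ (Kostant's theorem [16]).
3. The ring of functions that are real analytic near a compact semianalytic set is Noetherian [17].
4. If $f$ and $h$ are real analytic near such a set and $h$ vanishes wherever $f$ does on the set, then $|h|^{p}\le C|f|$ there, for some constants $C,p>0$ (Łojasiewicz's inequality [18]).

For each configuration, we take the measured $\eta$, draw an independent uniform $U$, and compute $H=H(D(\eta)U)$. Let $\zeta$ be the ordered coordinates of the reflector, $\Gamma_n=1/\cosh^2\zeta_n$. By fact 1,

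$$
\langle e^{z\cdot H}\rangle=e^{s\chi(z)}\phi_z(\zeta).\tag{20}
$$

So $H$ is distributed as a Gaussian vector, with mean $sm$ and covariance matrix $s/\gamma$ times the identity, plus an independent bounded vector $W_\zeta=H(D(\zeta)U)$.

Define $\bar s=m\cdot\langle H\rangle/|m|^2$. Then $\bar s=s+d(\zeta)$, where $d(\zeta)=m\cdot\langle W_\zeta\rangle/|m|^2$. The combination

$$
\ln\langle e^{z\cdot H}\rangle-\bar s\,\chi(z)=\ln\phi_z(\zeta)-d(\zeta)\chi(z)\tag{21}
$$

is independent of $s$. Its Taylor coefficients $c_\alpha(\zeta)$ in $z$ are real analytic in $\zeta$. They are fixed linear combinations of cumulants of $H$ of order at most $|\alpha|$.

These coefficients identify the reflector. Suppose that they all agree for $\zeta$ and $\zeta'$. Then for real $z$

$$
\ln\phi_z(\zeta)-\ln\phi_z(\zeta')=[d(\zeta)-d(\zeta')]\,\chi(z).
$$

The left side is $O(|z|)$ because $W_\zeta$ and $W_{\zeta'}$ are bounded, while $\chi$ is quadratic. Hence $d(\zeta)=d(\zeta')$, and $W_\zeta$ and $W_{\zeta'}$ have the same distribution and the same support. By fact 2, the extreme points of that support are the signed permutations of $\zeta$, and also those of $\zeta'$. Thus $\zeta=\zeta'$.

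Now fix $\Gamma_*>0$, and let $Q$ be the compact set of ordered $\zeta$ with all $\Gamma_n\ge\Gamma_*$. By fact 3, the differences $c_\alpha(\zeta)-c_\alpha(\zeta')$ with $|\alpha|\le J$, for some finite $J$, generate the ideal of all such differences on $Q\times Q$. They therefore vanish together only when $\zeta=\zeta'$. Fact 4 then gives constants $C_1,p_1$ such that

$$
|\zeta-\zeta'|^{p_1}\le C_1\sum_{|\alpha|\le J}\big[c_\alpha(\zeta)-c_\alpha(\zeta')\big]^2\qquad(\zeta,\zeta'\in Q).\tag{22}
$$

None of $J$, $C_1$ and $p_1$ depends on $s$.

By Eq. (20), each moment of $H/(1+s)$ is bounded uniformly in $s$ and in $\zeta\in Q$. By Chebyshev's inequality, with probability at least $0.99$ its sample moments up to order $J$ all have errors $O(n_c^{-1/2})$. Cumulants are polynomials in the moments. The resulting estimates of $\bar s$ and of the $c_\alpha$ thus have errors $O[(1+s)^Jn_c^{-1/2}]$.

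Choose $\hat\zeta\in Q$ by a least-squares fit to the estimated $c_\alpha$. The vector of coefficients at $\hat\zeta$ then differs from the true one by at most twice the estimation error. Equation (22) gives

$$
|\hat\zeta-\zeta|^{p_1}=O\big[(1+s)^{2J}/n_c\big].
$$

Finally, estimate $s$ by subtracting $d(\hat\zeta)$ from the sample value of $\bar s$. Since $d$ and the $\Gamma_n$ are Lipschitz functions on $Q$, we arrive at our third result.

**Result 3.** *Fix $N$, $\beta$ and $\Gamma_*>0$. There are constants $C$ and $p$ with the following property. For every $s$, every reflector with all $\Gamma_n\ge\Gamma_*$ and every $0<\epsilon<1$, the transmission eigenvalues of*

$$
n_c\ge C\,\big[(1+s)/\epsilon\big]^{p}
$$

*independent configurations give $s$ and all the $\Gamma_n$ to within $\epsilon$, with probability at least $0.99$.*

The proof does not give numerical values of $J$, $C$ or $p$ for general $N$. For $N=1$, Eq. (19) is an explicit estimator.

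## IV. CONCLUSIONS

In a quasi-1D random waveguide, the disorder and an embedded reflector can be separated exactly from scattered waves, with no reference measurement. The mean log-determinant of $t^\dagger t$ and the mean characteristic polynomial of its inverse give the mean free path and the full transmission spectrum of the reflector. The mean dwell time then gives the depth, because a reflector always raises the mean intensity in front of it. This answers the question raised in Ref. [9] for waveguides with any number of channels, from the ballistic to the localized regime. Localization makes the transmission exponentially small, but the number of configurations needed to find $s$ and the $\Gamma_n$ grows only polynomially with $s$.

All statements refer to the lossless, isotropic DMPK model. They do not cover absorption, or slabs much wider than they are long. The closed form of the dwell time is limited to $N=1$, and we have not bounded the number of configurations needed to measure $\langle\tau\rangle$. Finding explicit low-variance formulas like Eq. (19) for every $N$ remains open.
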